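\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{que}{Question}

\DeclareMathOperator{\BMOA}{BMOA}
\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathbf{T}}

\begin{document}
\title{Volterra operators between different Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Volterra operator $\V_g$ as a map from the Hardy space $\Hp^p$ of Dirichlet series to $\Hp^q$, for all finite positive $p\neq q$. If $p<q$, only constant symbols give bounded operators. If $q<p$ and $\kappa=p/(p-q)$, then $g\in\Hp^{\kappa q}$ is sufficient for boundedness and $g\in\Hp^{\lfloor\kappa\rfloor q}$ is necessary. We prove that the symbols form a Hardy space, as they do in the theorem of Aleman and Cima for the disc, if and only if $\kappa$ is an integer. The exponent $\lfloor\kappa\rfloor q$ is shown to be optimal whenever $1/q-1/p\geq1/4$, and for each $q$ when $p$ is large. The proofs rest on a transference from multiplication operators on Gaussian spaces.
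\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A theorem of Aleman and Cima \cite{AC} describes the action of the Volterra operator
\[T_GF(z):=\int_0^zF(w)G'(w)\,dw,\qquad z\in\D,\]
between any two Hardy spaces of the unit disc. For $0<q<p<\infty$, it says that $T_G\colon H^p(\D)\to H^q(\D)$ is bounded if and only if $G$ is in $H^r(\D)$, where $1/r=1/q-1/p$, and that $\|T_G\|\asymp\|G-G(0)\|_{H^r}$. For $p=q$ the symbols form the space $\BMOA(\D)$, and for $p<q$ they are described by a Lipschitz condition. Pau \cite{Pau} extended the whole theorem to the unit ball.

For a Dirichlet series $g$, the corresponding operator is
\[\V_gf(s):=-\int_s^{+\infty}f(w)g'(w)\,dw.\]
Brevig, Perfekt and Seip \cite[Thm.~5.1]{BPS} proved that $\V_g$ is bounded on the Hardy space $\Hp^p$ of Dirichlet series precisely when the Carleson measure condition
\begin{equation}\label{eq:carl}
\int_{\T^\infty}\int_0^\infty|f_\chi(\sigma)|^p|g_\chi'(\sigma)|^2\sigma\,d\sigma\,dm_\infty(\chi)\leq C\|f\|_{\Hp^p}^p
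\end{equation}
holds. Z.~Li and Wang \cite{LW} recently showed that this condition depends on $p$. Essential norms are treated in \cite{CWY}, and sharp coefficient conditions in \cite{LW2}. These results concern the action of $\V_g$ on a single space. The present paper deals with all the remaining pairs of exponents.

Let $\X_{p,q}$ be the space of symbols $g$ for which $\V_g\colon\Hp^p\to\Hp^q$ is bounded. An elementary argument shows that $\X_{p,q}$ contains only constants if $p<q$. For $q<p$, set
\[\kappa:=\frac{p}{p-q},\qquad r:=\kappa q=\frac{pq}{p-q}.\]
The multipliers from $\Hp^p$ to $\Hp^q$ form the space $\Hp^r$ when $1\leq q<p$ (see \cite{FGS}), so one expects the theorem of Aleman and Cima to carry over. We show in Theorem~\ref{thm:incl} that
\begin{equation}\label{eq:incl}
\Hp^{\kappa q}\subset\X_{p,q}\subset\Hp^{\lfloor\kappa\rfloor q},
\end{equation}
and our first main result, Theorem~\ref{thm:integer}, gives the exact range in which the expectation is correct:
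\[\X_{p,q}=\Hp^r\quad\text{if and only if}\quad\kappa\text{ is an integer.}\]
For all other $\kappa$, the space $\X_{p,q}$ is not a Hardy space, and there is a $t<r$ such that it is not even contained in $\Hp^t$.

It is then natural to ask whether the integer part in \eqref{eq:incl} is an artifact of the proof. Our second main result, Theorem~\ref{thm:sharp}, shows that it is not. If $r\leq4$, or if $p$ is sufficiently large in terms of $q$, then some $g$ in $\X_{p,q}$ lies in no space $\Hp^t$ with $t>\lfloor\kappa\rfloor q$. Thus the optimal integrability of the symbols is a step function of $p$ in the region $1/q-1/p\geq1/4$. For example, $\X_{4,2}=\Hp^4$, whereas for every $p>4$ the trivial inclusion $\X_{p,2}\subset\Hp^2$ cannot be improved on the scale of Hardy spaces.

We do not obtain an intrinsic description of $\X_{p,q}$ for noninteger $\kappa$, and we have not been able to settle the following problem.

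\begin{que}
Is the exponent $\lfloor\kappa\rfloor q$ in \eqref{eq:incl} optimal for all $0<q<p<\infty$?
\end{que}

The earlier work closest to our method is \cite{LW}. It also uses normalized linear forms as approximate Gaussian variables, a weight close to $1$ that separates integer from noninteger powers, and an auxiliary factor that controls the damping in $\V_g$. Amplification by tensor powers and summation over disjoint sets of primes appear both there and in \cite{And}. The upper bounds in \cite{LW} come from orthogonality in $\Hp^2$, while we need a transference valid for arbitrary $q<p$. For $r\leq4$, the optimality is obtained by an additional iterative argument, which shows that the critical exponent can always be lowered unless it equals $\lfloor\kappa\rfloor q$.

Section~\ref{sec:prelim} contains the case $p<q$ and the inclusions \eqref{eq:incl}. In Section~\ref{sec:gauss} we construct symbols from Gaussian multipliers. The two main results are proved in Sections~\ref{sec:integer} and \ref{sec:sharp}.

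\subsection*{Notation}
We write $A\ll B$ if $A\leq CB$, and $A\asymp B$ if also $B\ll A$. Implied constants may depend on $p$ and $q$, and any further dependence is shown by subscripts. The primes are $p_1<p_2<\cdots$. When $q<p$, we set
\[\theta:=q/p,\qquad k:=\lfloor\kappa\rfloor-1=\lfloor r/p\rfloor,\]
so that $kp\leq(k+1)q\leq r<(k+1)p$. The standard Gaussian measure $\pi^{-n}e^{-|z|^2}\,dV(z)$ on $\C^n$ is denoted by $\gamma$ in every dimension. The symbol $\|\cdot\|_t$ denotes the $L^t$ (quasi-)norm with respect to Haar measure or to $\gamma$, according to the context.

\section{The Hardy spaces $\Hp^p$ and the symbol spaces $\X_{p,q}$}\label{sec:prelim}

\subsection{Hardy spaces of Dirichlet series}
The Bohr lift $p_j^{-s}\mapsto z_j$ identifies Dirichlet polynomials with holomorphic polynomials on $\T^\infty$. For $0<t<\infty$, the space $\Hp^t$ is their completion in $L^t(\T^\infty)$. A point $w$ in $\overline{\D}^\infty$ defines a completely multiplicative function by $w(p_j)=w_j$. For $f(s)=\sum a_nn^{-s}$ we set
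\[f_w(s):=\sum a_nw(n)n^{-s},\qquad B_\sigma f(s):=f(s+\sigma).\]
We need three standard facts.
\begin{itemize}
\item[(H1)] We have $\|f_w\|_t\leq\|f\|_t$, with equality for $w$ in $\T^\infty$. Conversely, $f$ is in $\Hp^t$ if $\|f_w\|_t$ is bounded over all points $w=(\rho,\ldots,\rho,0,0,\ldots)$ with $0<\rho<1$. See \cite[Sec.~2]{BBSS}.
\item[(H2)] On holomorphic polynomials of degree at most $D$ on $\T^d$, any two norms $\|\cdot\|_t$ with $0<t<\infty$ are equivalent, with constants independent of $d$. This follows from Bayart's hypercontractive inequality \cite{Bay} and H\"older's inequality.
\item[(H3)] For Dirichlet polynomials, $\|\sup_{\sigma>0}|B_\sigma f|\|_{L^q(\T^\infty)}\ll\|f\|_q$. Indeed, $|B_\sigma f|^{q/2}$ is majorized by a Poisson integral of $|f|^{q/2}$ along the Kronecker flow, and the ergodic maximal theorem in $L^2$ applies.
\end{itemize}

If $f(s)=\sum a_mm^{-s}$ and $g(s)=\sum b_nn^{-s}$, then
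\begin{equation}\label{eq:coef}
\V_gf(s)=\sum_{m\geq1,\ n\geq2}a_mb_n\frac{\log n}{\log mn}(mn)^{-s}.
\end{equation}
We let $\|g\|_{p,q}$ be the least constant such that $\|\V_gf\|_q\leq\|g\|_{p,q}\|f\|_p$ for all Dirichlet polynomials $f$. Since $\V_g1=g-b_1$, we have $\X_{p,q}\subset\Hp^q$.

\subsection{Necessary and sufficient conditions}
\begin{thm}\label{thm:incl}
Let $0<p,q<\infty$.
\begin{itemize}
\item[(a)] If $p<q$, then $\X_{p,q}$ consists of the constants.
\item[(b)] If $q<p$, then $\Hp^r\subset\X_{p,q}\subset\Hp^{\lfloor\kappa\rfloor q}$. No space $\Hp^t$ with $t<r$ is contained in $\X_{p,q}$.
\end{itemize}
\end{thm}

\begin{proof}
For (a), suppose that $g$ in $\X_{p,q}$ is nonconstant. Let $G$ be the part of $g$ involving only the first $d$ primes, and let $f(s)=\prod_{j\leq d}(1+p_j^{-s})$. By (H1), the function $F=\V_Gf_\chi$ satisfies $\|F\|_q\leq\|g\|_{p,q}\|f\|_p$ for every $\chi$ in $\T^\infty$. Subharmonicity and Cauchy's estimate give
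\[|F_\eta'(\sigma)|^q\ll\sigma^{-q-2}\int_{|w-\sigma|<\sigma/2}|F_\eta(w)|^q\,dA(w).\]
We insert $F'=f_\chi G'$ and integrate over $\eta$ and $\chi$ in $\T^\infty$. This yields
\[\|B_\sigma f\|_q\|B_\sigma G'\|_q\ll\sigma^{-1}\|g\|_{p,q}\|f\|_p.\]
By (H1), $\|B_\sigma G'\|_q$ is bounded below for $\sigma\leq1$ and all large $d$. Fix $\varepsilon>0$ such that $\|1+e^{-\varepsilon}z\|_q>\|1+z\|_p$ on $\T$, and take $\sigma=\varepsilon/\log p_d$. Then $\|B_\sigma f\|_q/\|f\|_p$ grows exponentially in $d$, which is a contradiction.

For (b), first let $f$ and $g$ be Dirichlet polynomials. Set $F=\V_gf$ and $\phi(z)=\xi(1+z)/(1-z)$ with $\xi>0$. Then
\[F_\chi\circ\phi-F_\chi(\xi)=T_{g_\chi\circ\phi}(f_\chi\circ\phi),\qquad\int_{\T^\infty}\|f_\chi\circ\phi\|_{H^p}^p\,dm_\infty(\chi)=\|f\|_p^p.\]
We apply the theorem of Aleman and Cima, integrate $q$th powers over $\chi$, and use H\"older's inequality. Letting $\xi\to\infty$ gives $\|F\|_q\ll\|f\|_p\|g\|_r$. By density, $\Hp^r\subset\X_{p,q}$. The same theorem shows that $G(2^{-s})$ is not in $\X_{p,q}$ if $G$ is in $H^t(\D)\setminus H^r(\D)$.

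It remains to prove the second inclusion. As in \cite{Pom} and \cite[Thm.~2.3]{BPS}, we test on a power of the symbol. Let $g$ be in $\X_{p,q}$, with $b_1=0$, and let $f$ be a Dirichlet polynomial in the first $d$ primes. For $\zeta$ in $\T^d$, padded with zeros, we have $\V_{g_\zeta}f=(\V_gf_{\bar\zeta})_\zeta$. Hence
\begin{equation}\label{eq:zeta}
\|\V_{g_\zeta}f\|_q\leq\|g\|_{p,q}\|f\|_p.
\end{equation}
For $\sigma>0$, the Bohr lift of $B_\sigma\V_{g_\zeta}f$ is a power series in $(\zeta,z)$ that converges absolutely on $\overline{\D}^{2d}$. Using subharmonicity in $\zeta$ and then letting $\sigma\to0$, we extend \eqref{eq:zeta} to $\zeta=(\rho,\ldots,\rho)$ with $\rho<1$.

The series $G=g_\zeta$ has absolutely summable coefficients, so \eqref{eq:coef} allows us to take $f=G^k$ in \eqref{eq:zeta}. Since $\V_GG^k=G^{k+1}/(k+1)$ and $kp\leq(k+1)q$, we obtain
\[\|G\|_{(k+1)q}^{k+1}\leq(k+1)\|g\|_{p,q}\|G^k\|_p\leq(k+1)\|g\|_{p,q}\|G\|_{(k+1)q}^k.\]
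Thus $\|G\|_{(k+1)q}\leq(k+1)\|g\|_{p,q}$, and (H1) completes the proof.
\end{proof}

\section{Gaussian symbols}\label{sec:gauss}
From now on $q<p$. For a holomorphic polynomial $h$ on $\C^n$, set
\[\|M_h\|:=\sup_F\frac{\|hF\|_{L^q(\gamma)}}{\|F\|_{L^p(\gamma)}},\]
where $F$ runs over the nonzero holomorphic polynomials. The following theorem reduces the construction of symbols to a dimension-free problem about this norm.

\begin{thm}\label{thm:transfer}
For every holomorphic polynomial $h\neq0$ on $\C^n$, there are Dirichlet polynomials $g_N$ without constant term such that
\[\limsup_{N\to\infty}\|g_N\|_{p,q}\ll\|M_h\|\qquad\text{and}\qquad\lim_{N\to\infty}\|g_N\|_t=\|h\|_t\quad(0<t<\infty).\]
The implied constant is independent of $h$ and $n$. Any given finite set of primes can be avoided in the construction.
\end{thm}

Denote the coordinates on $\T^{nN}$ by $z_{ij}$, with $i\leq n$ and $j\leq N$. Let $L=(L_1,\ldots,L_n)$, where $L_i:=N^{-1/2}\sum_jz_{ij}$. By (H2), each moment of $L$ is bounded in $N$.

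\begin{lem}\label{lem:clt}
For $0<\rho<1$, we have
\[\limsup_{N\to\infty}\ \sup_f\frac{\|h(L)f(\rho\,\cdot)\|_q}{\|f\|_p}\leq\|M_h\|,\]
where $f$ runs over the nonzero holomorphic polynomials on $\T^{nN}$.
\end{lem}

\begin{proof}
Let $f_l$ be the $l$-homogeneous part of $f$. Cauchy's estimate for $\lambda\mapsto f(\lambda z)$ gives $\|f_l\|_p\ll_\rho\rho^{-l/2}\|f\|_p$. Hence $f(\rho\,\cdot)$ differs from its part of degree at most $D$ by $o(\|f\|_p)$ in $L^p$ as $D\to\infty$, uniformly in $N$ and $f$. By H\"older's inequality, it therefore suffices to prove that
\begin{equation}\label{eq:degD}
\limsup_{N\to\infty}\|h(L)f\|_q\leq\|M_h\|
\end{equation}
whenever $f=f^{(N)}$ has degree at most $D$ and $\|f\|_p=1$.

Consider the operators
\[\partial_i:=N^{-1/2}\sum_j\frac{\partial}{\partial z_{ij}},\qquad Y_i:=N^{-1/2}\sum_jz_{ij}^2\frac{\partial}{\partial z_{ij}}\]
on polynomials of degree at most $D$. In the monomial basis, $\partial_i$ has column sums at most $DN^{-1/2}$ and row sums at most $(N+D)N^{-1/2}$. For $Y_i$, both are at most $DN^{-1/2}$. By Schur's test, the $L^2$ operator norms of $\partial_i$ and $Y_i$ are $O_D(1)$ and $O_D(N^{-1/2})$, respectively.

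Since $\partial_iL_l=\delta_{il}$, Taylor's formula gives
\[f=\sum_{|\alpha|\leq D}c_\alpha L^\alpha,\qquad c_\alpha:=\sum_\beta\frac{(-L)^\beta\partial^{\alpha+\beta}f}{\alpha!\,\beta!},\qquad\partial_ic_\alpha=0.\]
By (H2), each moment of the vector $c=(c_\alpha)$ is bounded in $N$. Passing to a subsequence, we may assume that $(L,c)$ converges in distribution to some $(Z,C)$.

We identify the limit by Stein's method \cite{Ste}. Integration by parts on the torus gives
\[\int\overline{L_i}\,\Phi=\int\Big(\partial_i\Phi-N^{-1/2}\sum_j\overline{z}_{ij}^{\,2}\frac{\partial\Phi}{\partial\overline z_{ij}}\Big)\]
for smooth $\Phi$. Take $\Phi=\Psi(L,c)$, where $\Psi(w,c)=\exp(2i\mre\langle w,\xi\rangle+i\mre\langle c,\eta\rangle)$. Then $\partial_i\Phi=(\partial\Psi/\partial w_i)(L,c)$. The other term is a combination, with bounded coefficients, of the conjugates of $Y_iL_l$ and $Y_ic_\alpha$, so it tends to $0$ in $L^2$. Therefore
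\[\E\,\overline{Z_i}\Psi(Z,C)=\E\,\frac{\partial\Psi}{\partial w_i}(Z,C),\qquad\E\,Z_i\Psi(Z,C)=\E\,\frac{\partial\Psi}{\partial\overline w_i}(Z,C),\]
where the second identity follows by conjugation. These identities say that $e^{|\xi|^2}\E\,\Psi(Z,C)$ is constant in $\xi$. Consequently, $Z$ has distribution $\gamma$ and is independent of $C$.

Put $F_C(w)=\sum C_\alpha w^\alpha$. Uniform integrability and the inequality $q<p$ now give
\[\lim\|h(L)f\|_q^q=\E\|hF_C\|_q^q\leq\|M_h\|^q\big(\E\|F_C\|_p^p\big)^\theta=\|M_h\|^q.\]
This proves \eqref{eq:degD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose $nN$ distinct primes $p_{ij}$ in an interval $[x,2x]$, with $x$ as large as we wish. Let $H$ be obtained from $h(L)$ by substituting $p_{ij}^{-s}$ for $z_{ij}$. For a positive integer $a$ to be fixed below, set
\[g_N(s):=p_{11}^{-as}H(s),\qquad\lambda:=a\log p_{11}.\]
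Then $\|g_N\|_t=\|h(L)\|_t\to\|h\|_t$ by the central limit theorem and (H2).

Write $\sigma=v/\lambda$. Since $1/(2a)\leq(\log p_{ij})/\lambda\leq2/a$, Parseval's identity and (H2) give
\[\|B_\sigma H-H\|_r\ll_hv/a,\qquad\|B_\sigma H'\|_r\ll_h\lambda/a.\]
On $\T^\infty$ we have $|B_\sigma g_N'|=e^{-v}|\lambda B_\sigma H-B_\sigma H'|$. Thus, if $f$ is a Dirichlet polynomial with $\|f\|_p=1$, then
\begin{equation}\label{eq:slice}
\sigma\|B_\sigma(fg_N')\|_q\ll ve^{-v}\big(\|HB_\sigma f\|_q+C_h(1+v)/a\big).
\end{equation}

We always have $\|HB_\sigma f\|_q\leq\|H\|_r\leq C_h$. If $v\geq1/a$, then $p_{ij}^{-\sigma}\leq\rho:=\exp(-1/(2a^2))$. By (H1), $B_\sigma f$ is then obtained from a polynomial of norm at most $1$ in $\Hp^p$ by dilating the variables $z_{ij}$ by $\rho$. We apply Lemma~\ref{lem:clt} with the other variables fixed, and then Jensen's inequality in those variables. It follows that $\|HB_\sigma f\|_q\leq2\|M_h\|$ for all $v\geq1/a$, once $N$ is large in terms of $a$ and $h$.

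Finally, with $\sigma_j=2^j/\lambda$, we have the pointwise bound
\[|\V_{g_N}f|\leq\sum_{j\in\mathbb{Z}}\sigma_j\sup_{\sigma\geq\sigma_j}|B_\sigma(fg_N')|\]
on $\T^\infty$. Setting $\bar q=\min(q,1)$, we infer from (H3) and \eqref{eq:slice} that
\[\|\V_{g_N}f\|_q^{\bar q}\ll\|M_h\|^{\bar q}+C_ha^{-\bar q}\]
for large $N$. It remains only to choose $a$ large.
\end{proof}

\begin{cor}\label{cor:sum}
Suppose that for each $t>t_0$ the ratio $\|h\|_t/\|M_h\|$ is unbounded as $h$ runs over the holomorphic polynomials in any number of variables. Then some $g$ in $\X_{p,q}$ lies in no $\Hp^t$ with $t>t_0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:transfer} supplies Dirichlet polynomials $g_j$ without constant term, built from disjoint sets of primes, such that $\|g_j\|_{p,q}\leq2^{-j}$ and $\|g_j\|_{t_0+1/j}\geq j$. Then $g=\sum g_j$ is in $\X_{p,q}$, and $\|g\|_t\geq\|g_j\|_t$ for all $j$ by (H1).
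\end{proof}

\section{Comparison of $\X_{p,q}$ with $\Hp^r$}\label{sec:integer}

\begin{thm}\label{thm:integer}
If $\kappa$ is an integer, then $\X_{p,q}=\Hp^r$. Otherwise there is a $t<r$ such that $\X_{p,q}\not\subset\Hp^t$, and $\X_{p,q}$ coincides with none of the Hardy spaces of Dirichlet series.
\end{thm}

We need a variant of $\|M_h\|$ that behaves well under tensor products. Let $\mathcal{S}$ consist of the functions $h=(\sum_i|h_i|^2)^{1/2}\not\equiv0$, where the $h_i$ are finitely many holomorphic polynomials on some $\C^n$. Let $\mathcal{U}$ consist of the $\gamma$-integrable functions of the form
\[u(z)=\int|F(z,\omega)|^p\,d\lambda(\omega),\]
where $\lambda$ is a $\sigma$-finite measure and $F$ is measurable and entire in $z$. For $h$ in $\mathcal{S}$, define $[h]$ by
\[[h]^q:=\sup\Big\{\int u^\theta h^q\,d\gamma\ :\ u\in\mathcal{U},\ \int u\,d\gamma=1\Big\}.\]
Then $\|h\|_q\leq[h]\leq\|h\|_r$. The class $\mathcal{U}$ is preserved when some of the variables are integrated out against $\gamma$, or are fixed outside a null set. By Fubini's theorem,
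\begin{equation}\label{eq:tensor}
[h_1\otimes h_2]\leq[h_1][h_2].
\end{equation}
The critical exponent of our problem is
\[\tau:=\inf\{t>0\ :\ [h]<\|h\|_t\text{ for some }h\in\mathcal{S}\}.\]

\begin{lem}\label{lem:tau}
If $\tau<\infty$, then some $g$ in $\X_{p,q}$ lies in no $\Hp^t$ with $t>\tau$. In particular, $\tau\geq(k+1)q$.
\end{lem}

\begin{proof}
Let $t>\tau$. By \eqref{eq:tensor}, the ratio $\|h\|_t/[h]$ is unbounded on $\mathcal{S}$. Given $h=(\sum|h_i|^2)^{1/2}$, introduce new variables $w_i$ and set $\tilde h(z,w)=\sum w_ih_i(z)$. For fixed $z$, this function has the same distribution as $w_1h(z)$. Hence $\|\tilde h\|_t=\|w_1\|_t\|h\|_t$, and H\"older's inequality in $w$ gives $\|M_{\tilde h}\|\leq\|w_1\|_r[h]$. Now apply Corollary~\ref{cor:sum} and Theorem~\ref{thm:incl}.
\end{proof}

The integers enter through the next lemma. Let $A_j:=\{w\in\C:e^j\leq|w|<e^{j+1}\}$, and let $\langle u\rangle_j$ be the mean of $u$ with respect to any rotation invariant probability measure on $A_j$.

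\begin{lem}\label{lem:three}
If $u$ is a function of one variable in $\mathcal{U}$, and $l\geq0$ and $R\geq3$, then
\[\sup_{A_0}u\ll e^{kpl}\langle u\rangle_{-l}+e^{-(k+1)pR}\langle u\rangle_R.\]
\end{lem}

\begin{proof}
It suffices to treat $u=|F|^p$, where $F(w)=\sum c_jw^j$ is entire. Let $I(\rho)$ be the $L^p$ mean of $F$ on the circle $|w|=\rho$, which increases with $\rho$. Subharmonicity and Cauchy's estimate give $|c_j|\ll(2/\rho)^jI(\rho)$. We use $\rho=e^{-l}$ for $j\leq k$ and $\rho=e^R$ for $j>k$. Summing, we get
\[|F(w)|\ll e^{kl}I(e^{-l})+e^{-(k+1)R}I(e^R),\qquad|w|\leq e.\qedhere\]
\end{proof}

\begin{lem}\label{lem:gap}
If $\kappa$ is not an integer, then $\tau<r$.
\end{lem}

\begin{proof}
Take the means with respect to the normalized restrictions of $\gamma$. By Lemma~\ref{lem:three}, there is a constant $C$, independent of $l$ and $R$, such that
\[\langle u\rangle_0-Ce^{kpl}\langle u\rangle_{-l}-Ce^{-(k+1)pR}\langle u\rangle_R\leq0,\qquad u\in\mathcal{U}.\]
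Since $kp<r<(k+1)p$, the left-hand side is positive for the function $|w|^r$ when $l$ and $R$ are large. We thus obtain a bounded real function $\Phi$ such that
\[\int u\Phi\,d\gamma\leq0<\int|w|^r\Phi\,d\gamma,\qquad u\in\mathcal{U}.\]
For small $\delta>0$, the weight $W=1+\delta\Phi$ is positive and satisfies $\int uW\,d\gamma\leq\int u\,d\gamma$. We write $u^\theta=(uW)^\theta W^{-\theta}$ and use H\"older's inequality to get
\[\big[\,|w|\,\big]^r\leq\int|w|^rW^{-r/p}\,d\gamma=\|w\|_r^r-\frac{\delta r}{p}\int|w|^r\Phi\,d\gamma+O_\Phi(\delta^2).\]
Hence $[\,|w|\,]<\|w\|_r$. By continuity, $[\,|w|\,]<\|w\|_t$ for some $t<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
The integer case is contained in Theorem~\ref{thm:incl}. In the other case, Lemmas~\ref{lem:tau} and \ref{lem:gap} give $\X_{p,q}\not\subset\Hp^t$ for some $t<r$. By Theorem~\ref{thm:incl}, the only Hardy space that could equal $\X_{p,q}$ is $\Hp^r$, and this is now excluded.
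\end{proof}

\section{Optimal integrability of symbols}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
There is a symbol in $\X_{p,q}$ that lies in no $\Hp^t$ with $t>\lfloor\kappa\rfloor q$ in each of the following cases:
\begin{itemize}
\item[(a)] $r\leq4$;
\item[(b)] $p\geq p_0(q)$, where $p_0(q)$ is a finite number depending only on $q$.
\end{itemize}
\end{thm}

For integer $\kappa$ this is clear from Theorem~\ref{thm:integer}, so we assume that $\kappa$ is not an integer.

\subsection{The range $r\leq4$}
By Lemma~\ref{lem:tau}, it is enough to prove that $\tau=(k+1)q$. Suppose that this fails. Then $(k+1)q<\tau<r\leq4$. The definition of $\tau$ and the continuity of $\|\varphi\|_t$ in $t$ give
\begin{equation}\label{eq:crit}
\|\varphi\|_\tau\leq[\varphi],\qquad\varphi\in\mathcal{S}.
\end{equation}
Let $\tau<t\leq(\tau+r)/2$. We will deduce from \eqref{eq:crit} that $1/(t-\tau)\ll1$, which is absurd for $t$ close to $\tau$. It is essential that constants without subscripts depend only on $p$ and $q$. Constants marked with $h$ may also depend on $t$.

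Choose $h$ in $\mathcal{S}$ such that $\|h\|_t=1$ and $[h]<1$. For positive integers $n$ and $J$, define
\[b:=\prod_{i=1}^n\frac{|w_i|}{\|w_i\|_t}\prod_{i=1}^Jh(z_i),\qquad d\mu:=b^t\,d\gamma,\]
where the $w_i$ are complex variables and the $z_i$ are separate blocks of variables. Then $b$ is in $\mathcal{S}$, and $\mu$ is a product probability measure. The factors $h(z_i)$ will control the largest values of $b$. The factors $|w_i|$ will make the resulting estimate uniform in $h$.

We add a variable $y$ ranging over $\{0,1,\ldots,y_0\}$, and on the enlarged space we set
\[x:=\log b-y,\qquad\nu:=\sum_ye^{ty}\delta_y\otimes\gamma,\qquad\tilde\mu:=e^{tx}\nu=\sum_y\delta_y\otimes\mu.\]
For integers $l$, the sets $\Lambda_l:=\{l\leq x<l+1\}$ satisfy
\begin{equation}\label{eq:levels}
\tilde\mu(\Lambda_l)=\mu(l\leq\log b<l+y_0+1)\leq1,\qquad\nu(\Lambda_l)\leq e^{-tl}.
\end{equation}

\begin{lem}\label{lem:high}
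Let $n$ be large in terms of $h$ and $t$, and let $J$ be large in terms of $h$, $t$ and $n$. Let $y_0$ be arbitrary. Suppose that $u(y,\cdot)$ is in $\mathcal{U}$ for each $y$, and that
\begin{equation}\label{eq:hyp}
\int_Eu\,d\nu\leq\Delta\,(1+\nu(E))
\end{equation}
for all measurable sets $E$. Then
\[\int_{\{x\geq0\}}u^\theta e^{qx}\,d\nu\ll\Delta^\theta.\]
\end{lem}

\begin{proof}
We split the integral at a positive integer $X$, which will depend on $h$ and $t$ but not on $n$ or $J$.

We first treat the set $\{x\geq X\}$. For $0\leq i\leq J$, let $S_i$ be the logarithm of the product obtained from $b$ by deleting the factors $h(z_j)$ with $j>i$. Note that $\int e^{tS_i}\,d\gamma=1$. The sets
\[E_0:=\{y\leq S_0\},\qquad E_i:=\{S_{i-1}<y\leq S_i\}\quad(1\leq i\leq J)\]
cover $\{x\geq0\}$. For $i\geq1$ and $\rho\in\{r,r+1\}$, summation of a geometric series gives
\begin{equation}\label{eq:over}
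\nu(E_i)\leq\int_{E_i}e^{\rho(S_i-y)}\,d\nu\leq\int h(z_i)^\rho\sum_{y>S_{i-1}}e^{ty+\rho(S_{i-1}-y)}\,d\gamma\ll\|h\|_\rho^\rho.
\end{equation}
For $i=0$, the same two quantities are bounded by a constant depending on $n$.

The set $E_i$ does not involve $z_{i+1},\ldots,z_J$. We apply \eqref{eq:tensor} in these variables, and then H\"older's inequality in the others. Together with \eqref{eq:hyp} and \eqref{eq:over}, this gives
\begin{align*}
\int_{E_i}u^\theta e^{qx}\,d\nu&\leq[h]^{q(J-i)}\Big(\int_{E_i}u\,d\nu\Big)^\theta\Big(\int_{E_i}e^{r(S_i-y)}\,d\nu\Big)^{1-\theta}\\
&\leq C_h[h]^{q(J-i)}\Delta^\theta,
\end{align*}
with $C_n$ in place of $C_h$ when $i=0$. Since $[h]<1$, we can choose $i_0$, depending only on $h$ and $t$, such that the terms with $1\leq i\leq J-i_0$ add up to at most $\Delta^\theta$. The term $i=0$ is at most $\Delta^\theta$ when $J>i_0$ is large in terms of $n$.

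For each of the remaining $i_0$ indices, H\"older's inequality and \eqref{eq:over} give
\begin{align*}
\int_{E_i\cap\{x\geq X\}}u^\theta e^{qx}\,d\nu&\leq(C_h\Delta)^\theta\Big(e^{-X}\int_{E_i}e^{(r+1)x}\,d\nu\Big)^{1-\theta}\\
&\leq C_{h,i_0}e^{-(1-\theta)X}\Delta^\theta.
\end{align*}
We can therefore fix $X$ so that $\{x\geq X\}$ contributes at most $3\Delta^\theta$.

We turn to the set $\{0\leq x<X\}$. Since $t<(k+1)p$, there is an integer $R\geq3$ such that $t(X+R)\leq(k+1)pR$. Let $\pi_j:=\mu(w_1\in A_j)$, and let $N_j$ be the number of indices $i\leq n$ with $w_i\in A_j$. Let $G$ be the set on which
\[N_0\geq n\pi_0/2\qquad\text{and}\qquad N_j\leq2n\pi_j-1\quad(-X\leq j\leq R).\]
By the law of large numbers, $\mu(G^c)\to0$ as $n\to\infty$, uniformly in $J$. As in \eqref{eq:levels}, we have $\nu(\Lambda_l\setminus G)\leq\mu(G^c)$ for $l\geq0$. Hence, for large $n$,
\[\int_{\{0\leq x<X\}\setminus G}u^\theta e^{qx}\,d\nu\ll e^{qX}\Delta^\theta\big(X\mu(G^c)\big)^{1-\theta}\leq\Delta^\theta.\]

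Now fix $l$ with $0\leq l<X$. Let $\Omega_i$ be the set of points that can be moved into $\Lambda_l\cap G\cap\{w_i\in A_0\}$ by changing $w_i$ alone. This set does not involve $w_i$. Put $\Omega_{i,j}:=\Omega_i\cap\{w_i\in A_j\}$. The lower bound on $N_0$, followed by Lemma~\ref{lem:three} in the variable $w_i$, gives
\begin{align*}
\int_{\Lambda_l\cap G}u\,d\tilde\mu&\leq\frac{2}{n\pi_0}\sum_{i=1}^n\int_{\Omega_{i,0}}u\,d\tilde\mu\\
&\ll\frac{e^{kpl}}{n\pi_{-l}}\sum_{i=1}^n\int_{\Omega_{i,-l}}u\,d\tilde\mu+\frac{e^{-(k+1)pR}}{n\pi_R}\sum_{i=1}^n\int_{\Omega_{i,R}}u\,d\tilde\mu.
\end{align*}
Let $j$ be $-l$ or $R$. A point of $\Omega_{i,j}$ satisfies $l+j-1<x<l+j+2$ and $N_j\leq2n\pi_j$. In particular, it belongs to at most $2n\pi_j$ of the sets $\Omega_{1,j},\ldots,\Omega_{n,j}$. Since $l+j\geq0$, it follows from \eqref{eq:levels} and \eqref{eq:hyp} that
\[\frac{1}{n\pi_j}\sum_{i=1}^n\int_{\Omega_{i,j}}u\,d\tilde\mu\ll e^{t(l+j)}\int_{\{x>-1\}}u\,d\nu\ll e^{t(l+j)}\Delta.\]
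By the choice of $R$, we conclude that $\int_{\Lambda_l\cap G}u\,d\tilde\mu\ll e^{kpl}\Delta$. H\"older's inequality and \eqref{eq:levels} now yield
\[\int_{\Lambda_l\cap G}u^\theta e^{qx}\,d\nu\ll e^{(q-t)l}\Big(\int_{\Lambda_l\cap G}u\,d\tilde\mu\Big)^\theta\ll e^{((k+1)q-t)l}\Delta^\theta.\]
Since $t>\tau>(k+1)q$, the sum over $l$ is $O(\Delta^\theta)$, with a constant depending only on $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\normalfont(a)}]
We apply \eqref{eq:crit} to the functions
\[\varphi_y:=(1+e^{-2y}b^2)^{1/2}=(1+e^{2x})^{1/2},\]
which belong to $\mathcal{S}$. The plan is to estimate
\[Q:=\sum_{y=0}^{y_0}e^{ty}\big(\|\varphi_y\|_\tau^q-\|\varphi_y\|_q^q\big)\]
from both sides.

For the lower bound, put $v=\varphi_y^q$, $\bar v=\int v\,d\gamma$ and $\alpha=\tau/q>1$. Since $\varphi_y\leq1+b$, we have $1\leq\bar v^\alpha\leq\int v^\alpha\,d\gamma\ll1$. Therefore
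\[\|\varphi_y\|_\tau^q-\|\varphi_y\|_q^q\gg\int v^\alpha\,d\gamma-\bar v^\alpha=\int\big(v^\alpha-\bar v^\alpha-\alpha\bar v^{\alpha-1}(v-\bar v)\big)\,d\gamma.\]
The last integrand is nonnegative. It is at least $v^\alpha/2$ where $x\geq l_0$, for a positive integer $l_0$ depending only on $p$ and $q$. Thus
\[Q\gg\int_{\{x\geq l_0\}}e^{\tau x}\,d\nu\geq\sum_{l\geq l_0}e^{-(t-\tau)(l+1)}\tilde\mu(\Lambda_l).\]
The function $h$ is nonconstant because $\|h\|_q\leq[h]<\|h\|_t$. Jensen's inequality then gives $\int h^t\log h\,d\gamma>0$, so $\log b\to\infty$ in $\mu$-probability as $J\to\infty$. Choose $n$, then $J$, and finally $y_0$ so large that Lemma~\ref{lem:high} applies and
\[\mu\big(l_0+(t-\tau)^{-1}\leq\log b\leq y_0\big)\geq1/2.\]
By \eqref{eq:levels}, we have $\tilde\mu(\Lambda_l)\geq1/2$ for $0\leq l\leq l_0+(t-\tau)^{-1}$. Consequently,
\begin{equation}\label{eq:lower}
Q\gg\frac{1}{t-\tau}.
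\end{equation}

For the upper bound, we use \eqref{eq:crit} to choose functions $u(y,\cdot)$ in $\mathcal{U}$, each of $\gamma$-integral $1$, such that
\[Q\leq1+\int(u^\theta-1)\varphi^q\,d\nu,\]
where $\varphi=(1+e^{2x})^{1/2}$. Set
\[\Psi(u):=1+\theta(u-1)-u^\theta\asymp\min(|u-1|,|u-1|^2),\qquad\Delta:=\int\Psi(u)\,d\nu.\]
Since $\int(u-1)\,d\nu=0$, we have $\Delta=\int(1-u^\theta)\,d\nu<\infty$. Hence
\begin{equation}\label{eq:Q}
Q\leq1-\Delta+\int(u^\theta-1)(\varphi^q-1)\,d\nu.
\end{equation}
Moreover, $u\leq2+C\Psi(u)$, so \eqref{eq:hyp} holds with $C(1+\Delta)$ in place of $\Delta$. By Lemma~\ref{lem:high}, the set $\{x\geq0\}$ contributes at most $C(1+\Delta)^\theta$ to the integral in \eqref{eq:Q}.

On $\{x<0\}$ we have $0\leq\varphi^q-1\ll e^{2x}\leq1$, and
\[(u^\theta-1)(\varphi^q-1)\leq\tfrac12\Psi(u)+Ce^{4x}.\]
Indeed, for large $u$ this holds because $u^\theta=o(\Psi(u))$. For bounded $u$ it follows from $|u^\theta-1|\ll\Psi(u)^{1/2}$ and the arithmetic--geometric mean inequality. By \eqref{eq:levels},
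\[\int_{\{x<0\}}e^{4x}\,d\nu\ll\sum_{l<0}e^{(4-t)l}\ll1,\]
since $t\leq(\tau+r)/2<4$. This is the only place where the hypothesis $r\leq4$ is needed.

Altogether, $Q\leq C+C(1+\Delta)^\theta-\Delta/2$. As $\theta<1$, we get $Q\ll1$. This contradicts \eqref{eq:lower} when $t$ is close to $\tau$.
\end{proof}

\subsection{Large values of $p$}
Here an explicit construction is available.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\normalfont(b)}]
By part (a), we may assume that $q\geq4$. Fix $\delta$ in $(0,1)$ such that $e^{2\delta}(4e\delta)^{1/q}\leq1$. For a large integer $d$, set $\beta=dq/2$ and $N=\lceil e^{\delta\beta}\rceil$, and define
\[h:=\big(N\Gamma(\beta+1)\big)^{-1/q}\sum_{j=1}^Nz_j^d,\qquad V(w):=\frac{|w|^{2\beta}}{\Gamma(\beta+1)},\qquad W:=\frac1N\sum_{j=1}^NV(z_j).\]
The terms of $h$ are independent and symmetric. For $t=\alpha q$ with $\alpha>1$, Stirling's formula therefore gives
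\[\|h\|_t^t\geq N^{1-\alpha}\int V^\alpha\,d\gamma=\exp\big(\beta(\alpha\log\alpha-\delta(\alpha-1))+O_\alpha(\log\beta)\big),\]
which tends to infinity with $d$. By Corollary~\ref{cor:sum}, it suffices to show that $\|M_h\|$ stays bounded if $p$ is large.

Choose $\varepsilon>0$, depending only on $q$, such that for large $d$ and all integers $0\leq a\leq\varepsilon\beta$,
\[\frac{1}{a!}\int V|w|^{2a}\,d\gamma=\frac{\Gamma(\beta+a+1)}{\Gamma(\beta+1)\,a!}\leq N^{1/2}.\]
Let $V_1$ be $V$ times the indicator function of $\{|w|^2>(1+\varepsilon/2)\beta\}$. If $a>\varepsilon\beta$ and $d$ is large, Chebyshev's inequality for the gamma distribution gives
\[\int V|w|^{2a}\,d\gamma\leq2\int V_1|w|^{2a}\,d\gamma.\]
Now define
\[U:=1+N^{-1/2}\big||z|^2-N\big|+\frac2N\sum_{j=1}^NV_1(z_j).\]
We claim that
\begin{equation}\label{eq:toep}
\int|F|^2W\,d\gamma\leq\int|F|^2U\,d\gamma
\end{equation}
for all holomorphic polynomials $F$. Monomials are orthogonal for both weights, so it is enough to consider $F=\prod z_j^{a_j}$. The three terms of $U$ account for the indices $j$ with $a_j=0$, with $1\leq a_j\leq\varepsilon\beta$, and with $a_j>\varepsilon\beta$, respectively. For the middle term we use the identity
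\[\int|F|^2(|z|^2-N)\,d\gamma=\|F\|_2^2\sum_ja_j.\]
This proves \eqref{eq:toep}.

We have $\|V_1\|_1\leq e^{-c\beta}$ for some $c=c(q)>0$, and $\|V_1\|_2\leq2^\beta$. By H\"older's inequality, there is an $\eta=\eta(q)$ in $(0,1)$ such that $\|V_1\|_{1+\eta}\leq1$. The middle term of $U$ has $L^2$ norm $1$, so $\|U\|_{1+\eta}\leq4$. Put $l=\lceil q/2\rceil$ and $p_0(q)=2l(1+1/\eta)$. If $p\geq p_0(q)$, then $\lfloor\kappa\rfloor=1$. Since $\int W\,d\gamma=1$, applying \eqref{eq:toep} to $F=f^l$ gives
\begin{equation}\label{eq:W}
\Big(\int|f|^qW\,d\gamma\Big)^{1/q}\leq\Big(\int|f|^{2l}U\,d\gamma\Big)^{1/(2l)}\ll\|f\|_p.
\end{equation}

Finally, let $I$ be the number of indices $j$ such that $|z_j|^2>2\log N$. For large $d$, the terms of $h$ with the other indices have total modulus at most
\[N\,\Gamma(\beta+1)^{-1/q}(2\log N)^{d/2}\leq e^{2\delta\beta}(4e\delta)^{\beta/q}\leq1.\]
Hence $|h|\leq1+IW^{1/q}$. For every positive integer $K$, we have $\gamma(I>K)\leq N^{-K}$, while $\|h\|_{2r}\leq e^{O(\beta)}$. We may thus fix $K=K(p,q)$ such that $\|h\mathbf{1}_{\{I>K\}}\|_r\leq1$. Using \eqref{eq:W} on $\{I\leq K\}$ and H\"older's inequality on $\{I>K\}$, we obtain $\|hf\|_q\ll\|f\|_p$, uniformly in $d$.
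\end{proof}

\end{document}
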